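\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Surface singularities in mixed characteristic]
{A Hara--Mehta--Srinivas theorem for surface singularities in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

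\begin{abstract}
We determine which local cohomology classes of a normal surface singularity
die in a big Cohen--Macaulay algebra, when the residue characteristic $p$
exceeds an explicit bound in the multiplicity $m$ and the geometric genus.
They are the classes which extend to a resolution.
A rational surface singularity of mixed characteristic is BCM-rational
if $p>\max(5,2m)$, and this bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Rational singularities are defined with a resolution, but they can be
recognised with the Frobenius map. Smith \cite{sm} showed that $F$-rational
rings are pseudo-rational. Conversely, by the theorem of Hara \cite{ha} and
Mehta--Srinivas \cite{mes}, a rational singularity of characteristic zero
becomes $F$-rational modulo all large primes. More generally, the parameter
test module of the reduction is the module $\pi_*\omega_Y$ of forms which are
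regular on a resolution. The excluded primes depend on the singularity one
starts from.

In mixed characteristic Ma and Schwede \cite{ms} replace Frobenius by big
Cohen--Macaulay algebras. A Cohen--Macaulay local ring $R$ of dimension $d$ is
\emph{BCM-rational} if $H^d_\fm(R)\to H^d_\fm(B)$ is injective for every big
Cohen--Macaulay $R$-algebra $B$. They prove the analogue of Smith's theorem.
We are concerned with the converse. As the residue characteristic $p$ is now
part of the ring, one needs a bound for $p$ in terms of invariants of $R$.

For surfaces the known general results are about log terminal singularities.
If $p>5$, these are $F$-regular in equal characteristic \cite{ha2}, and
BCM-regular, with respect to perfectoid algebras, in mixed characteristic.
The latter is due to Carvajal-Rojas, Ma, Polstra, Schwede and Tucker
\cite{cmpst} for double points, and to Ma, Schwede, Tucker, Waldron and
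Witaszek \cite{mstww} in general. Beyond the log terminal case the closest
work concerns graded rings of characteristic $p$. Using a criterion of Hara
and Watanabe \cite{hw}, Shibata \cite{sh} showed that a graded rational
surface singularity of multiplicity $m$ is $F$-rational once $p$ exceeds some
bound depending on $m$. He found this bound for $m=3$ and $m=4$.

We prove the converse for all normal surface singularities, in mixed and in
positive characteristic. Let $Y$ be a resolution, $m$ the multiplicity and
$p_g$ the geometric genus. If
\[
p>6(2p_g+1)(2m+2p_g-3)\;,
\]
then a class in $H^2_\fm(R)$ dies in some big Cohen--Macaulay algebra if and
only if it lies in $H^1(Y,\cO_Y)$ (Theorem \ref{main}). Dually, the parameter
test module is $\pi_*\omega_Y$. No assumption is made on the graph or on the
ramification of $p$, and the algebras need not be perfectoid. The bound has to
grow with both $m$ and $p_g$, but we do not claim that ours is optimal.
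For rational singularities of mixed characteristic we do find the optimal
bound: if $p\geq7$, the smallest multiplicity of one which is not
BCM-rational is $(p+1)/2$ (Theorem \ref{rat} and Proposition \ref{sharp}).

The proof does not use perfectoid methods. The maximal ideal cycle $W$ on $Y$
is a scheme of characteristic $p$. So the $p$-th power of a cohomology class
makes sense up to terms whose pole order is lower by $W$. We show that this
truncated power does not vanish, which allows us to repeat the process
indefinitely. As in \cite{ha,mes}, and in \cite{kaw} for surfaces, the
obstruction is a logarithmic one-form.

Section 1 fixes notation for cycles. In Section 2 we translate the problem
into the affineness of a torsor, following Hochster \cite{ho} and Brenner
\cite{br}. The truncated Frobenius map is the subject of Section 3, and leads
to a numerical criterion in Section 4. In Section 5 we estimate $W$ and obtain
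the general theorem. Section 6 gives the finer estimate for rational graphs,
and the last section contains the examples.

\section{Cycles on the resolution}

References for this section are Artin \cite{ar} and Lipman \cite{li,li2}.

Throughout, $(R,\fm,k)$ is a complete normal local ring of dimension two and
multiplicity $m\geq2$, with $k$ algebraically closed of characteristic $p>0$.
Let $\pi\colon Y\to\Spec R$ be a good resolution, so $E=\sum E_i$ is a simple
normal crossings divisor, and put $U=Y\setminus E$. The curve $E_i$ has genus
$g_i$, self-intersection $-b_i$ and valency $v_i=E_i\cdot(E-E_i)$. The
canonical cycle satisfies $K\cdot E_i=2g_i-2+b_i$.

A \emph{cycle} is an integral combination of the $E_i$, and a
\emph{$\Q$-cycle} a rational one. We write $\cO(C)$ for $\cO_Y(\fl C)$, and
$\cK$ for the union of all $\cO(C)$. The function
$\chi(D)=-\frac12D\cdot(D+K)$ satisfies
\[
\chi(D+D')=\chi(D)+\chi(D')-D\cdot D'\;.
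\]
For a cycle $D>0$ it equals $h^0(\cO_D)-h^1(\cO_D)$, where $h^i$ denotes
length, and $h^1(\cO_D)\leq p_g=h^1(\cO_Y)$.

A $\Q$-cycle $C$ is \emph{anti-nef} if $C\cdot E_i\leq0$ for all $i$, and
\emph{anti-ample} if all these inequalities are strict. In the second case
$-C$ is ample. An anti-nef $\Q$-cycle is either zero or has only positive
coefficients, and the same holds on every connected subgraph.

Let $\cF$ be locally free on a subscheme containing $D'-D$, and let $\sigma$
be a non-zero section of $\cF\otimes\cO(D')/\cO(D)$. A \emph{pole cycle} of
$\sigma$ is a minimal cycle $D''$, with $D<D''\leq D'$, such that $\sigma$ lies
in $\cF\otimes\cO(D'')/\cO(D)$. On each component $E_i$ of $D''-D$ the section
then has a non-zero \emph{leading term} in $H^0(E_i,\cF(D'')|_{E_i})$.

\begin{lemma}\label{ratio}
Let $A\neq0$ be an anti-nef cycle. For every cycle $D''>A-E$ there is a
component $E_i$ of $D''-(A-E)$ with $D''\cdot E_i<0$. In particular
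$H^0(\cK/\cO(A-E))=0$.
\end{lemma}

\begin{proof}
Let $t$ be minimal with $D''\leq tA$. Then $t\geq1$. If $D''=tA$, take $E_i$
with $A\cdot E_i<0$. Otherwise take an $E_i$ which meets the support of
$tA-D''$ without belonging to it. In both cases $E_i$ is as required. A
non-zero section of $\cK/\cO(A-E)$ would therefore have a leading term in a
line bundle of negative degree.
\end{proof}

Likewise $H^0(\cK/\cO_Y)=0$, because a positive cycle meets one of its
components negatively. So $H^1(Y,\cO_Y)$ is a submodule of
\[
H^1(Y,\cK)=H^1(U,\cO_U)=H^2_\fm(R)\;.
\]
It does not depend on $Y$. Its annihilator in $\omega_R$ under local duality
is $\pi_*\omega_Y$.

The \emph{maximal ideal cycle} is $W=\sum w_iE_i$, where $w_i\geq1$ is the
least order of an element of $\fm$ along $E_i$. It is anti-nef. As $k$ is
infinite, we can fix an $f\in\fm$ which has order exactly $w_i$ along every
$E_i$. One has $-W^2\leq m$: equality holds if $\fm\cO_Y$ is invertible, and
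$-W^2$ does not decrease under blowing up.

\begin{defn}
A cycle $A$ is \emph{admissible} if $A-W$ is anti-nef and
\[
(A-W)\cdot l<2\chi(l)\quad\text{for all cycles } l>0\;.
\]
\end{defn}

The inequality is of the type occurring in R\"ohr's vanishing theorem
\cite{ro}. An admissible cycle $A$ is anti-nef, and $A\geq W$. It stays
admissible if we add an anti-nef cycle.

\begin{lemma}\label{adm}
There is an admissible cycle $A\leq(2p_g+1)W$.
\end{lemma}

\begin{proof}
By negative definiteness there are finitely many cycles $L\geq0$ with
$\chi(L)\leq0$. Let $L$ be a maximal one. For $l>0$ we have
$\chi(L+l)>\chi(L)$, that is, $L\cdot l<\chi(l)$. Taking $l=E_i$ shows that
$L$ is anti-nef. So $W+2L$ is admissible.

Suppose $L>0$, and let $s$ be the least integer with $L\leq sW$. Then $f$ is
nilpotent in $H^0(\cO_L)$, and $f^{s-1}\neq0$ there. Hence
$s\leq h^0(\cO_L)=\chi(L)+h^1(\cO_L)\leq p_g$.
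\end{proof}

\section{Torsors}

A \emph{big Cohen--Macaulay algebra} is an $R$-algebra $B$ with $\fm B\neq B$,
on which every system of parameters of $R$ is a regular sequence. We say that
$\eta\in H^2_\fm(R)$ \emph{dies} in $B$ if it maps to zero in $H^2_\fm(B)$.
As an element of $H^1(U,\cO_U)$ the class $\eta$ defines a torsor
$V_\eta\to U$ under the additive group. The connection between the two notions
goes back to \cite{ho,br}.

\begin{prop}\label{torsor}
If $\eta$ dies in a big Cohen--Macaulay algebra, then $V_\eta$ is not affine.
There is a big Cohen--Macaulay algebra in which all of $H^1(Y,\cO_Y)$ dies.
\end{prop}

\begin{proof}
If $\eta$ dies in $B$, the torsor has a section over $U_B=U\times_RB$. This
gives an $R$-algebra map $H^0(V_\eta,\cO)\to H^0(U_B,\cO)=B$. If $V_\eta$ were
affine, $\fm$ would generate the unit ideal in $H^0(V_\eta,\cO)$, and so in $B$.

Generators $\eta_1,\dots,\eta_r$ of $H^1(Y,\cO_Y)$ define a
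$\mathbb G_a^r$-torsor $V'\to Y$. Let $V''$ be its restriction to $U$, and
$B=H^0(V'',\cO)$. The direct image of $\cO_{V'}$ is an increasing union of
iterated extensions of $\cO_Y$. As $H^0(\cK/\cO_Y)=0$, we get
$B=H^0(V',\cO)$. Since $V'$ has points over $\fm$, it follows that
$\fm B\neq B$. If $x,y$ is a system of parameters, the integral scheme $V''$
is covered by $\Spec B[1/x]$ and $\Spec B[1/y]$. So $x,y$ is a regular
sequence on $B$, and $H^2_\fm(B)=H^1(V'',\cO)$. The $\eta_i$ vanish in this
group.
\end{proof}

We now fix $\eta$, and write $V=V_\eta$ and $T=H^0(V,\cO_V)$. Let $\cB$ be the
direct image of $\cO_V$ under the affine map $V\to Y$. Then $\cK\subset\cB$,
and $\eta$ maps to zero in $H^1(Y,\cB)$. We need a notion of pole order for
sections of $\cB$.

Let $x,y$ be a system of parameters. Consider the finitely generated
$R$-subalgebras $T_0\subset T$ with $T_0[1/x]=T[1/x]$ and $T_0[1/y]=T[1/y]$.
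They form a directed system with union $T$, and $V$ is the preimage of $U$ in
each $\Spec T_0$.

\begin{defn}
The \emph{model} $M$ of $T_0$ is the normalisation of the closure of $V$ in
$Y\times_R\Spec T_0$, with its projection $\rho\colon M\to Y$. For a
$\Q$-cycle $C$ the sheaf $\cB(C)\subset\cB$ is the union of the sheaves
$\rho_*\cO_M(\fl{\rho^*C})$ over all models.
\end{defn}

A model is finite over $Y\times_R\Spec T_0$, hence proper over $T_0$. The map
$\rho$ is affine, and $\rho^{-1}(U)=V$. The model of a larger subalgebra maps
to $M$, so the union is directed and $\cB(C)$ is quasi-coherent. It increases
with $C$, and
\begin{equation}\label{rules}
\cO(C)\subset\cB(C),\qquad \cB(C)\,\cB(C')\subset\cB(C+C'),\qquad
p\,\cB(C)\subset\cB(C-W)\;.
\end{equation}
The last inclusion holds because $p\in\fm$.

Fix a finite affine open cover $Y=\bigcup Y_a$. The following maximum
principle is proved with the argument of the Zariski--Fujita theorem on base
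loci \cite{fu}.

\begin{lemma}\label{maxp}
Let $C$ be an anti-ample $\Q$-cycle. If $g_a\in H^0(Y_a,\cB)$ and all
$g_a-g_b$ lie in $\cB(C)$, then all $g_a$ lie in $\cB(C)$.
\end{lemma}

\begin{proof}
Choose a model $M$, belonging to $T_0$, on which the $g_a-g_b$ are sections of
$\cA_{-1}$, where $\cA_j=\cO_M(\fl{-j\rho^*C})$. As $-\rho^*C$ is ample,
$H^1(M,\cA_d)=0$ for large $d$. Let $u$ be an indeterminate. The polynomials
$\sum_{j=0}^dc_j(u+g_a)^j$ with $c_j\in\cA_j$ form a sheaf on
$\rho^{-1}(Y_a)$. These sheaves agree on overlaps and define a coherent sheaf
$\cP_d$ on $M$, with an exact sequence
\[
0\to\cP_{d-1}\to\cP_d\to\cA_d\to0\;.
\]
The maps $H^1(\cP_{d-1})\to H^1(\cP_d)$ of finitely generated $T_0$-modules
are eventually surjective, and therefore eventually bijective. So
$H^0(\cP_d)\to H^0(\cA_d)$ is surjective for large $d$.

Choose such a $d$ for which $dC$ is integral and $\cA_d$ is generated by
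global sections $s_1,\dots,s_r$. Lift them to $P_1,\dots,P_r\in H^0(\cP_d)$.
The values $P_\nu(0)$ at $u=0$ are regular functions on $V$. Adjoin them to
$T_0$, and let $M'$ be the new model.

Let $v$ be the valuation of a prime divisor of $M'$ meeting the preimage of
$Y_a$, and $c$ its coefficient in the pull-back of $C$. For some $\nu$ we have
$v(s_\nu)=dc$. In the equation
\[
s_\nu g_a^d+c_{d-1}g_a^{d-1}+\dots+c_1g_a+\bigl(c_0-P_\nu(0)\bigr)=0
\]
the coefficient of $g_a^j$ has value at least $jc$. If $v(g_a)<-c$, the first
term would have smaller value than all others. So $v(g_a)\geq-c$.
\end{proof}

\begin{lemma}\label{curve}
Suppose that $V$ is not affine. Then every model contains, for every $i$, a
complete integral curve over $k$ which maps onto $E_i$.
\end{lemma}

\begin{proof}
Suppose that the model $M$ of $T_0$ contains no such curve. Let $E_i^*$ be the
$\Q$-cycle with $E_i^*\cdot E_j=-\delta_{ij}$. Subtracting an anti-ample cycle
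from a large integral multiple of $E_i^*$ gives a cycle $G\geq E$ with
$G\cdot E_j>0$ for all $j\neq i$.

The reduced fibre of $M$ over a closed point of $\Spec T_0/\fm T_0$ is finite
over $E$, and each curve in it maps onto some $E_j$ with $j\neq i$. So
$\rho^*G$ is ample on these fibres. Ampleness is an open condition on the
base, and $M\to\Spec T_0$ is an isomorphism over $V$. Hence $\rho^*G$ is ample
on $M$.

For some $d>0$ the sheaf $\rho^*\cO(dG)$ is therefore generated by finitely
many elements of $T$. Adjoin them to $T_0$, obtaining $T_1$. On the model $M'$
of $T_1$ the pull-back of $\cO(dG)$ is generated by regular functions. So the
preimage of $E$ is empty, and $M'=V$. Then $V$ is a dense open subset of
$\Spec T_1$ which is proper over it. Thus $V$ is affine, a contradiction.
\end{proof}

\section{Frobenius on the maximal ideal cycle}

Let $D$ be a cycle and $D'=D+W$. As $p\,\cO(D')\subset\cO(D)$, taking $p$-th
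powers defines an additive map of sheaves
\[
F\colon\cO(D'/p)/\cO(D/p)\longrightarrow\cO(D')/\cO(D)\;.
\]
It is injective, as one sees from the orders along the $E_i$.

\begin{prop}\label{frob}
Suppose that $D+E$ is admissible and that no $w_i$ is divisible by $p$. Then
$F$ induces an injective map
\[
H^1\bigl(\cO(D'/p)/\cO(D/p)\bigr)\longrightarrow H^1\bigl(\cK/\cO(D)\bigr)\;.
\]
\end{prop}

For the proof we describe the cokernel of $F$ by differential forms. As $\fm$
annihilates $\cO_W$, the scheme $W$ is of finite type over $k$. Let $\Omega$
be its sheaf of logarithmic differentials over $k$, for the log structure
induced by $(Y,E)$ \cite{kat}. It is generated by the $du$, $u\in\cO_W$, and
the $\dlog t$, where $t$ is a local function on $Y$ which is invertible
outside $E$.

At a closed point of $Y$ choose regular parameters $t_1,t_2$ such that $E$ is
given by $t_1t_2=0$ or by $t_1=0$. We write $t^{D}$ for the monomial equation
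of a cycle $D$. The functions $t_1,t_2$ define a map from a neighbourhood in
$W$ to $\Spec k[t_1,t_2]/(t^W)$. It is an isomorphism on tangent cones, hence
\'etale at the point. So $\Omega$ is locally free on $W$, with basis
$\dlog t_1,\dlog t_2$ in the first case and $\dlog t_1,dt_2$ in the second.
There is the usual residue sequence
\begin{equation}\label{res}
0\to\omega_{E_i}(E-E_i)\to\Omega|_{E_i}\to\cO_{E_i}\to0\;.
\end{equation}
In particular $\bigwedge^2\Omega$ has degree $(K+E)\cdot E_i$ on $E_i$.

For every cycle $G$ the rule $d(t^{-G}u)=t^{-G}(du-u\dlog t^{G})$ is
independent of the local equation of $G$. It defines a map
$d\colon\cO_W(G)\to\Omega(G)$. Note that $\cO(D')/\cO(D)=\cO_W(D')$.

\begin{lemma}\label{kernel}
The kernel of $d\colon\cO_W(D')\to\Omega(D')$ is the image of $F$.
\end{lemma}

\begin{proof}
Clearly $d$ kills $p$-th powers. By Nakayama's lemma the local ring of $W$ at
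a closed point is generated over its subring of $p$-th powers by the
$t^a=t_1^{a_1}t_2^{a_2}$ with $0\leq a_j<p$. So a germ $h$ of $\cO_W(D')$ is a
sum of terms $t^{-D'}t^au_a^p$. Each term is an eigenvector of the two
operators $t_j\partial/\partial t_j$, obtained by contracting $d$. The
eigenvalues are the exponents of $t^{-D'}t^a$ modulo $p$, and they determine
$a$. If $dh=0$, then $h$ equals the term for which both exponents are
divisible by $p$. This term is the $p$-th power of a germ of $\cO(D'/p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frob}]
Put $A=D+E$. By Lemma \ref{ratio}, applied to $A+W$, we have
$H^0(\cK/\cO(D'))=0$. So $H^1(\cO(D')/\cO(D))$ injects into $H^1(\cK/\cO(D))$.
It remains to show that the cokernel of $F$ has no global sections. By Lemma
\ref{kernel} it suffices to prove that $H^0(\Omega\otimes\cO(D')/\cO(D))=0$.

Let $\sigma$ be a non-zero section, with pole cycle $D''$. By Lemma
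\ref{ratio} it has a leading term $\sigma_i\neq0$ on a curve $E_i$ with
$D''\cdot E_i<0$. The residue of $\sigma_i$ is a section of
$\cO_{E_i}(D'')$, so it vanishes. On the other hand $f$ is a section of
$\cO_W(-W)$, and the residue of $df\in H^0(\Omega(-W))$ along $E_i$ is $w_i$
times the leading term of $f$. This is not zero. By \eqref{res} the two forms
are independent at the generic point of $E_i$. Therefore $\sigma\wedge df$ is
a non-zero section of
\[
\textstyle\bigwedge^2\Omega\otimes\cO(D'-W)/\cO(D-W)\;.
\]
Write a pole cycle of this section as $D-W+l$ with $l>0$. On each component
$E_j$ of $l$ it has a non-zero leading term, so
\[
0\leq(K+E+D-W+l)\cdot E_j=(K+l+A-W)\cdot E_j\;.
\]
Summing with the coefficients of $l$ gives $(A-W)\cdot l\geq2\chi(l)$. This
contradicts the admissibility of $A$.
\end{proof}

\section{A numerical criterion}

\begin{theorem}\label{crit}
Suppose that some good resolution $Y$ carries an admissible cycle whose
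coefficients are all less than $p$. Then $V_\eta$ is affine for every
$\eta\in H^2_\fm(R)$ outside $H^1(Y,\cO_Y)$. In particular such a class dies
in no big Cohen--Macaulay algebra.
\end{theorem}

We fix $\eta\notin H^1(Y,\cO_Y)$ and use the sheaves $\cB(C)$ of its torsor.

\begin{defn}
A $\Q$-cycle $C$ is \emph{critical} if the map
\[
H^1(Y,\cK/\cO(C))\to H^1(Y,\cB/\cB(C))
\]
is not injective.
\end{defn}

The class $\eta$ shows that every $C$ with $\fl C=0$ is critical.

\begin{lemma}\label{jump}
Let $C_0\leq C_1\leq\cdots$ be anti-ample $\Q$-cycles, all of whose
coefficients tend to infinity, and suppose that $C_0$ is critical. Then for
some $n$ there are \v Cech cochains $(\xi_{ab})$ of $\cO(C_{n+1})$ and $(g_a)$
of $\cB(C_{n+1})$, such that $(\xi_{ab})$ represents a non-zero class in
$H^1(\cO(C_{n+1})/\cO(C_n))$ and
\[
g_a-g_b-\xi_{ab}\in\cB(C_n)\;.
\]
\end{lemma}

\begin{proof}
Take $\xi\neq0$ in the kernel for $C_0$. Its image in $H^1(\cK/\cO(C_n))$
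vanishes for large $n$. Let $n$ be the last index for which it does not. Then
this image comes from a non-zero class in $H^1(\cO(C_{n+1})/\cO(C_n))$, which
we represent by $(\xi_{ab})$. It maps to zero in $H^1(\cB/\cB(C_n))$, so there
are sections $g_a$ of $\cB$ with $g_a-g_b-\xi_{ab}\in\cB(C_n)$. They lie in
$\cB(C_{n+1})$ by Lemma \ref{maxp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $A_1$ be the given admissible cycle. As $W\leq A_1$, no $w_i$ is divisible
by $p$.

\smallskip
Step 1: if $C$ is anti-ample and critical, and $\fl{pC}+E$ is admissible, then
$pC+nW$ is critical for some integer $n\geq0$.

Apply Lemma \ref{jump} to $C_n=C+\frac npW$. For the resulting $n$ put
$D=\fl{pC_n}=\fl{pC}+nW$. Then $D+E$ is admissible, $\cO(D/p)=\cO(C_n)$ and
$\cO((D+W)/p)=\cO(C_{n+1})$. By Proposition \ref{frob} the cochain
$(\xi_{ab}^p)$ represents a non-zero class in $H^1(\cK/\cO(pC_n))$. Write
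$g_a=g_b+\xi_{ab}+\beta_{ab}$ with $\beta_{ab}\in\cB(C_n)$. All three summands
lie in $\cB(C_{n+1})$, so by \eqref{rules}
\[
g_a^p-g_b^p-\xi_{ab}^p\in\beta_{ab}^p+p\,\cB(pC_n+W)\subset\cB(pC_n)\;.
\]
Thus the class vanishes in $H^1(\cB/\cB(pC_n))$, and $pC_n=pC+nW$ is critical.

\smallskip
Step 2: for every $N\geq0$ there is a critical integral cycle $D$ with
$D\cdot E_i<-N$ for all $i$.

We construct cycles $A_1,\dots,A_e$ with $A_{j+1}=pA_j-G_j$ and
$0\leq G_j\leq E$. Suppose that we have reached an admissible cycle $A$ which
is not anti-ample. Let $G$ be the sum of the $E_i$ with $A\cdot E_i<0$.
Continue the sequence with
\[
pA,\ \dots,\ p^{s-1}A,\ p^sA-G\;.
\]
For large $s$ we have $(p^sA-G)\cdot E_i\leq A\cdot E_i$ for all $i$, so all
these cycles are admissible. The last one is negative on the components of $G$
and on their neighbours. After finitely many rounds we therefore reach an
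anti-ample admissible cycle $A$. We finish with one more round, now with
$G=E$, taking $s\geq1$ so large that $A_e=p^sA-E$ has degree less than $-N$ on
every $E_i$.

Put $C=A_e/p^e$. This is anti-ample. For $1\leq j<e$ we have
\[
p^jC=A_j-\sum_{i=j}^{e-1}p^{\,j-i-1}G_i\;.
\]
As $G_{e-1}=E$, all coefficients of the sum lie strictly between $0$ and $1$.
So $\fl{p^jC}+E=A_j$ is admissible. Also $\fl{p^eC}+E=p^sA$ is admissible.
Finally $0\leq pC\leq A_1$, so $\fl C=0$ and $C$ is critical. Adding
non-negative multiples of $W$ preserves anti-ampleness and admissibility. We
can therefore apply Step 1 $e$ times, and obtain a critical cycle $D=A_e+nW$.

\smallskip
Step 3: the torsor is affine.

Suppose it is not. Let $N$ be the maximum of $2g(E_i)+l\cdot E_i$ over all $i$
and all cycles $0\leq l\leq W$, and take $D$ as in Step 2. Refine the sequence
$D,D+W,D+2W,\dots$ by adding one curve at a time. Every cycle in the refined
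sequence has degree less than $-2g(E_i)$ on each $E_i$. Lemma \ref{jump} gives
consecutive cycles $D_1$ and $D_2=D_1+E_i$, cochains $(\xi_{ab})$ and $(g_a)$,
and a non-zero class $\bar\xi\in H^1(E_i,\cL)$, where $\cL=\cO_{E_i}(D_2)$.

On a suitable model the $g_a$ are sections of $\rho^*\cO(D_2)$, and the
$g_a-g_b-\xi_{ab}$ are sections of $\rho^*\cO(D_1)$. So $\bar\xi$ pulls back
to zero on $\rho^{-1}(E_i)$. By Lemma \ref{curve} there is a finite map
$\nu\colon\Delta\to E_i$ from a smooth complete curve with $\nu^*\bar\xi=0$.

This is impossible. For each power $q\geq1$ of $p$ the kernel of the Frobenius
map $H^1(\cL^{q})\to H^1(\cL^{pq})$ is a subquotient of
$H^0(\omega_{E_i}\otimes\cL^{pq})$, which vanishes for reasons of degree. So
all Frobenius images of $\bar\xi$ are non-zero, and all are killed by $\nu^*$.
But $\nu^*$ is injective on $H^1(\cL^q)$ for large $q$, because the vector
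bundle $(\nu_*\cO_\Delta/\cO_{E_i})\otimes\cL^q$ then has no sections.

The last assertion of the theorem follows from Proposition \ref{torsor}.
\end{proof}

\section{A uniform bound}

It remains to estimate $W$. We do this with an orbifold count, as in the
Hurwitz bound for automorphisms of curves.

\begin{prop}\label{wbound}
On the minimal good resolution $w_i\leq6(2m+2p_g-3)$ for all $i$.
\end{prop}

\begin{proof}
Put $r_i=-W\cdot E_i\geq0$. Not all $r_i$ vanish, and $\sum w_ir_i\leq m$. So
$w_i\leq m$ whenever $r_i>0$. As $\chi(W)\geq1-p_g$, we have
\[
Q:=\sum w_i(2g_i-2+v_i+r_i)=-2W^2-2\chi(W)-\sum r_i\leq2m+2p_g-3\;.
\]
Since $m\geq2$, it suffices to show that $w_i\leq\max(m,6Q)$.

Call a vertex \emph{plain} if $g_i=r_i=0$ and $v_i\leq2$. A \emph{tail} is a
maximal chain of plain vertices ending in a vertex of valency one. It is
attached to a non-plain vertex $E_j$, and by minimality $b_i\geq2$ on it. The
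coefficients of $W$ decrease along the tail to $w_j/\alpha$, where
$\alpha\geq2$ is the determinant of the chain. One has $\alpha=2$ only for a
single $(-2)$-curve.

For a non-plain vertex let $n_j$ be $v_j+r_j$ minus the number of its tails.
As some $r_i$ is positive, $n_j\geq1$. The only plain vertices contributing to
$Q$ are the ends of tails. So $Q$ is the sum, over the non-plain vertices, of
\[
Q_j=w_j\Bigl(2g_j-2+n_j+\sum_{\text{tails at }E_j}(1-1/\alpha)\Bigr)\;.
\]
If $n_j=r_j=1$ for some $j$, the graph consists of $E_j$ and its tails, and
$w_i\leq w_j\leq m$ for all $i$. Exclude this case. Then a non-plain vertex
with $g_j=0$ and $n_j=1$ has at least two tails, and one with $g_j=r_j=0$ and
$n_j=2$ has at least one. Hence all $Q_j\geq0$. Moreover, if $r_j=0$, then
$Q_j\geq w_j/6$, unless $E_j$ is a \emph{fork}: a rational curve of valency
three with exactly two tails, both single $(-2)$-curves.

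Suppose that the largest coefficient $w$ exceeds $\max(m,6Q)$. A vertex $E_i$
with coefficient $w$ has $r_i=0$, and is plain or a fork. If it is plain with
$b_i=1$, then by minimality it meets one other curve $E_j$ twice. Then
$n_j\geq3$ and $w=2w_j\leq2Q_j$, which is excluded. If it is plain with
$b_i\geq2$, then $W\cdot E_i=0$ forces its neighbours to have coefficient $w$.
If it is a fork, its third neighbour has coefficient $(b_i-1)w$, which must be
$w$. So the vertices with coefficient $w$, together with the tails of the
forks among them, make up the whole graph. But then all $r_i$ vanish, a
contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $R$ have multiplicity $m$, geometric genus $p_g$ and residue
characteristic
\[
p>6(2p_g+1)(2m+2p_g-3)\;.
\]
Then for every big Cohen--Macaulay algebra $B$ the kernel of
$H^2_\fm(R)\to H^2_\fm(B)$ is contained in $H^1(Y,\cO_Y)$. For suitable $B$
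the two are equal.
\end{theorem}

\begin{proof}
By Lemma \ref{adm} and Proposition \ref{wbound} the minimal good resolution
satisfies the hypothesis of Theorem \ref{crit}. Equality is attained by
Proposition \ref{torsor}.
\end{proof}

The annihilator in $\omega_R$ of this kernel is the parameter test module
$\tau_B(\omega_R)$ of \cite{ms}.

\begin{cor}
Under the same hypothesis $\bigcap_B\tau_B(\omega_R)=\pi_*\omega_Y$. For every
finite extension $R\subset S$ of normal domains the image of the trace
$\omega_S\to\omega_R$ contains $\pi_*\omega_Y$. If $R$ has characteristic $p$,
the tight closure of zero in $H^2_\fm(R)$ is $H^1(Y,\cO_Y)$.
\end{cor}

\begin{proof}
The first statement is dual to the theorem. The second is the case $B=S$. In
characteristic $p$ the tight closure of zero consists of the classes which die
in some big Cohen--Macaulay algebra \cite[Section 11]{ho}.
\end{proof}

\begin{remark}
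Theorem \ref{main}, and Theorem \ref{rat} below, hold for every excellent
normal local ring of dimension two with perfect residue field. Indeed,
Proposition \ref{torsor} is valid for such a ring. Passing to the completed
strict henselisation preserves $m$ and $p_g$ and commutes with the cohomology
groups involved. Affineness of $V_\eta$ descends along this faithfully flat
map.
\end{remark}

\section{Rational singularities}

Let now $R$ be rational, and $Y$ its minimal resolution. This resolution is
good, and its graph is a tree of rational curves. The cycle $W$ is the
fundamental cycle $Z=\sum z_iE_i$, the smallest non-zero anti-nef cycle. One
has $\chi(l)\geq1$ for all $l>0$, and
\[
m=-Z^2=2+K\cdot Z=2+\sum z_i(b_i-2)\;;
\]
see \cite{ar,li}. In particular $Z$ is admissible.

\begin{theorem}\label{rat}
A rational surface singularity of mixed characteristic is BCM-rational if $p$
is larger than all coefficients of the fundamental cycle. This is the case if
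$p>\max(5,2m)$.
\end{theorem}

The first statement is contained in Theorem \ref{crit}. The largest
coefficient for $E_8$ is $6$, so the second follows from the next estimate.

\begin{prop}\label{zbound}
If the graph is not $E_8$, then $z_i\leq2m$ for all $i$.
\end{prop}

We compute $Z$ from a central vertex, by the method of R\"ohr described by
Stevens \cite[Section 5]{st}. The identities \eqref{sum} below are the
relations between multiplicity sequences given there.

Fix a vertex $E_0$, with coefficient $z$ in $Z$. Its complement consists of
connected \emph{branches} $\Gamma_i$. For $n\geq0$ let $Z_i(n)$ be the
smallest cycle on $\Gamma_i$ such that $nE_0+Z_i(n)$ meets every curve of
$\Gamma_i$ non-positively. Let $\mu_i(n)$ be its coefficient at the neighbour
of $E_0$. By minimality $\mu_i$ is subadditive. As in Laufer's algorithm
\cite{la}, one passes from $(n+1)E_0+Z_i(n)$ to $(n+1)E_0+Z_i(n+1)$ by adding,
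one at a time, curves which meet the current cycle positively. Such a step
does not increase $\chi$, and leaves it unchanged only if the intersection
number is $1$.

For $1\leq n\leq z$ the cycle $nE_0+\sum Z_i(n)$ is at most $Z$. It equals $Z$
for $n=z$, and meets $E_0$ positively for $n<z$. So it is reached from $E_0$
by steps of the kind just described. As $\chi(E_0)=1$ is the minimal value on
positive cycles, all intersection numbers on the way are $1$. Therefore
\begin{equation}\label{sum}
\sum_i\mu_i(n)=nb_0+1\quad(1\leq n<z),\qquad\sum_i\mu_i(z)\leq zb_0\;.
\end{equation}

Let $P_i$ be the $\Q$-cycle on $\Gamma_i$ such that $E_0+P_i$ is orthogonal to
the curves of $\Gamma_i$, and let $h_i>0$ be its coefficient at the neighbour
of $E_0$. The \emph{index} $\alpha_i$ of the branch is the least positive
integer for which $\alpha_iP_i$ is integral. The difference $Z_i(n)-nP_i$ is
anti-nef on $\Gamma_i$, and $Z_i(n+\alpha_i)=Z_i(n)+\alpha_iP_i$. Hence
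\[
\varepsilon_i(n)=\mu_i(n)-nh_i
\]
is non-negative, has period $\alpha_i$, and vanishes exactly when
$\alpha_i\mid n$.

\begin{lemma}\label{defect}
Let $0<a<n<z$. If $\alpha_j$ divides $n$ but not $a$, then
$\varepsilon_i(n)=\varepsilon_i(a)+\varepsilon_i(n-a)$ for all $i\neq j$.
\end{lemma}

\begin{proof}
The numbers
\[
\varepsilon_i(a)+\varepsilon_i(n-a)-\varepsilon_i(n)
=\mu_i(a)+\mu_i(n-a)-\mu_i(n)
\]
are non-negative integers. By \eqref{sum} their sum is $1$, and the one with
index $j$ is positive.
\end{proof}

The next lemma is a numerical form of the familiar lower bound $1-1/\alpha$
for a coefficient of the different.

\begin{lemma}\label{diff}
One has $K\cdot Z_i(n)\geq n-\mu_i(n)-\fl{n/\alpha_i}$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_i$ and $\mu=\mu_i$. The inequality
\[
\chi\bigl((s+1)E_0+Z_i(s+1)\bigr)\leq\chi\bigl((s+1)E_0+Z_i(s)\bigr)
\]
says that $\chi(Z_i(s+1))-\chi(Z_i(s))\leq(s+1)(\mu(s+1)-\mu(s))$. We sum over
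$0\leq s<\alpha$. As $\mu(s)+\mu(\alpha-s)\geq\mu(\alpha)+1$ for $0<s<\alpha$,
the cycle $L=Z_i(\alpha)=\alpha P_i$ satisfies
\[
2\chi(L)\leq2\alpha\mu(\alpha)-2\sum_{s=1}^{\alpha-1}\mu(s)
\leq2\alpha\mu(\alpha)-(\alpha-1)(\mu(\alpha)+1)\;.
\]
Now $L^2=-\alpha\mu(\alpha)$, so
$K\cdot L=-L^2-2\chi(L)\geq\alpha-1-\mu(\alpha)$. This means that
$K\cdot P_i\geq1-h_i-1/\alpha$. As $K$ is nef and $Z_i(n)\geq nP_i$, the
integer $K\cdot Z_i(n)-n+\mu(n)$ is at least $-n/\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zbound}]
Let $z$ be the largest coefficient, and suppose that $z>2m$.

\smallskip
Step 1: choice of the central vertex.
By the two formulas for $m$, a vertex with coefficient $z$ is a $(-2)$-curve
orthogonal to $Z$. If its valency is at most two, it has two neighbours with
coefficient $z$. As the graph is a tree, some vertex $E_0$ with coefficient
$z$ has valency at least three. By \eqref{sum} it has exactly three branches,
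with $\mu_i(1)=1$. No index is $1$: otherwise $Z_i(1)=P_i$ would have
self-intersection $-1$, whereas $-l^2=K\cdot l+2\chi(l)\geq2$ for all $l>0$.
We order the branches so that $2\leq\alpha_1\leq\alpha_2\leq\alpha_3$.
Lemma \ref{diff} and \eqref{sum} give
$m-2=\sum K\cdot Z_i(z)\geq z-\sum\fl{z/\alpha_i}$, so
\begin{equation}\label{three}
\fl{z/\alpha_1}+\fl{z/\alpha_2}+\fl{z/\alpha_3}>z/2+2\;.
\end{equation}

\smallskip
Step 2: if $i\neq j$ and $\alpha_i\leq\alpha_j<z$, then
$\alpha_i\nmid\alpha_j$ and $z\leq2\alpha_j$.
Lemma \ref{defect} with $n=\alpha_j$ shows that
$\varepsilon_i(\alpha_j)\geq\varepsilon_i(a)$ for $0<a<\alpha_j$. So
$\varepsilon_i(\alpha_j)$ is the maximum of $\varepsilon_i$. This maximum is
positive, hence $\alpha_i\nmid\alpha_j$. If $2\alpha_j<z$, apply the lemma
with $n=2\alpha_j$ and with $a$ the remainder of $\alpha_j$ modulo $\alpha_i$.
It gives $\varepsilon_i(2\alpha_j)=2\varepsilon_i(\alpha_j)$, which exceeds
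the maximum.

\smallskip
Step 3.
By \eqref{three} we have $z\geq2\alpha_2$. Step 2 then gives $z=2\alpha_2$,
$\alpha_1\nmid\alpha_2$ and $\alpha_3>\alpha_2$. Now \eqref{three} implies
$\fl{2\alpha_2/\alpha_1}\geq\alpha_2$, so $\alpha_1=2$ and $\alpha_2$ is odd.
Suppose that $\alpha_2\geq5$. Then Lemma \ref{defect} applies with $j=1$ to
$(n,a)=(\alpha_2+1,3)$ and to $(n,a)=(\alpha_2+3,1)$. By periodicity we get
\[
\varepsilon_2(1)=\varepsilon_2(3)+\varepsilon_2(\alpha_2-2),\qquad
\varepsilon_2(3)=\varepsilon_2(1)+\varepsilon_2(2)\;.
\]
This is impossible, as $\varepsilon_2(2)>0$. So $\alpha_2=3$, $z=6$ and $m=2$.
The only double point graph with a coefficient $6$ is $E_8$.
\end{proof}

BCM-rationality passes from the quotient by a non-zero divisor to the ring
itself, and it implies pseudo-rationality \cite[Section 3]{ms}. This gives a
version of Elkik's deformation theorem.

\begin{cor}
Suppose that the quotient of a complete local ring by a regular sequence is a
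rational surface singularity of mixed characteristic and multiplicity $m$,
with $p>\max(5,2m)$. Then the ring is BCM-rational, and in particular
pseudo-rational.
\end{cor}

\section{Examples}

\begin{prop}\label{sharp}
For every $p\geq7$ there is a rational surface singularity of mixed
characteristic and multiplicity $(p+1)/2$ which is not BCM-rational. For
$p\leq5$ there is one of multiplicity $2$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the ring of Witt vectors of $k$, and let $Q_1,\dots,Q_4$ be
disjoint sections of $\mathbb P^1_\Lambda$. Put
\[
D=\begin{cases}
\frac12Q_1+\frac{p-1}{2p}Q_2+\frac1pQ_3-Q_4&\text{if }p\geq7,\\[1mm]
\frac12Q_1+\frac13Q_2+\frac15Q_3-Q_4&\text{if }p\leq5,
\end{cases}
\]
and $\mathcal R=\bigoplus_{n\geq0}H^0(\mathbb P^1_\Lambda,\cO(\fl{nD}))$. Then
$R_0=\mathcal R/p$ is the normal graded ring of the ample $\Q$-divisor $D$ on
$\mathbb P^1_k$. Its graph is star-shaped \cite{pi}; see also
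\cite[Section 2]{sh}. For $p\leq5$ it is $E_8$. For $p\geq7$ put $m=(p+1)/2$.
The graph then has a central $(-2)$-curve and arms $(-2)$, $(-2,-m)$ and
$A_{p-1}$. This is a $(-m)$-curve with the configuration
${}^{\it II}\!D^m_{2m+1}$ attached, and it is rational by
\cite[Section 2]{st}. The fundamental cycle has coefficient $2m-1=p$ at the
centre and $1$ at the $(-m)$-curve, so the multiplicity is $m$.

The part of degree $n$ of $H^2_\fm(R_0)$ is $H^1(\mathbb P^1_k,\cO(\fl{nD}))$.
In all cases $\deg\fl{-D}=-2$ and $\deg\fl{-pD}=-1$. So Frobenius kills a
non-zero class of degree $-1$, as in the criterion of \cite{hw}. Write this
class as $[z/xy]$, with $x,y$ a homogeneous system of parameters. Then
$z\notin(x,y)$ and $z^p\in(x^p,y^p)$ in $R_0$. Lift $x,y,z$ to homogeneous
elements of $\mathcal R$, and let $R$ be the completion of
$\mathcal R/(p-x^p)$ at the vertex.

The resolution of $R_0$ is obtained by inserting the central curve and
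resolving three toric points. The same construction over $\Lambda$ gives a
proper map $\mathcal Y\to\Spec\mathcal R$, with $\mathcal Y$ smooth over
$\Lambda$, which is an isomorphism outside a relative normal crossings divisor
$\sum\mathcal E_i$. The function $x$ vanishes on this divisor. So the
hypersurface $p=x^p$ in $\mathcal Y$ meets each $\mathcal E_i$ exactly in its
special fibre, and is regular there. It follows that $R$ is Cohen--Macaulay
with an isolated singularity, hence normal, and has the same resolution graph
as $R_0$. So $R$ is rational, of the stated multiplicity. As $R/p$ has
dimension one, $R$ has mixed characteristic.

We have $R/(x,y)=R_0/(x,y)$, so $[z/xy]\neq0$ in $H^2_\fm(R)$. As $p=x^p$, we
can write $z^p=ax^p+by^p$ with $a,b\in R$. Let $S$ be a finite normal
extension of $R$ containing $p$-th roots $a'$ of $a$ and $b'$ of $b$. Then
$(z-a'x-b'y)^p\in pS=x^pS$. By normality $z\in(x,y)S$, so the class dies in
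the Cohen--Macaulay algebra $S$.
\end{proof}

\begin{example}
The bound in Theorem \ref{main} must also grow with $p_g$. Let
$p\equiv5\pmod6$, and consider the double point $x^2+y^3+z^p=0$ in
characteristic $p$, with weights $3p$, $2p$ and $6$. The submodule
$H^1(Y,\cO_Y)$ is the part of $H^2_\fm(R)$ of non-negative degree. It has as
basis the classes $[z^j/xy]$ with $5p/6\leq j<p$, so $p=6p_g+5$. For
$j=(5p-1)/6$ the class $[z^j/xy]$ is non-zero and has degree $-1$. As
$j>(p-1)/2+(p-2)/3$, we have $z^{pj}=\pm(x^2+y^3)^j\in(x^p,y^p)$. So this
class dies in $R^{1/p}$.
\end{example}

\end{document}
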